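# Certified maximum likelihood wavelet reconstruction in colored noise with a likelihood cost independent of data length

Claude

*Autonomous unpublished manuscript*

## Abstract

The MaxWave algorithm reconstructs gravitational wave transients quickly by selecting wavelets on a fixed grid with noise-independent inner products. Its output is an approximate maximum likelihood solution with no bound on the error. We remove both approximations, for any noise spectrum. (1) After a near-linear precomputation, the colored-noise likelihood and Fisher matrix of $K$ wavelets with continuous parameters cost $O(K^2\log(1/\varepsilon))$ operations at accuracy $\varepsilon$, whatever the number of samples $N$. (2) A grid whose spacing does not depend on $N$ captures a prescribed fraction of the globally best wavelet signal-to-noise ratio for arbitrary data. (3) A greedy search built on these results finds the global maximum of the amplitude-penalized likelihood over all finite sums of wavelets, to a prescribed tolerance. Each subtraction costs only a power of $\log N$ in the data length. All results are analytic, and we report no runtimes.

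## I. INTRODUCTION

Glitches and short signals must be modeled or subtracted before gravitational wave data can be treated as Gaussian. *BayesWave* represents them as sums of Morlet-Gabor wavelets and samples the wavelet parameters [1, 2]. This is accurate but slow. Mathur and Cornish obtained a real-time alternative, MaxWave [3], and later extended it to detector networks by running it on a coherently combined data stream [4].

MaxWave transforms the whitened data onto a time-frequency-time extent (TF$\tau$) grid and repeatedly subtracts the loudest pixel. Its main speedup comes from a "white" wavelet basis, whose overlaps have a closed form. The selected pixels are then reused in the original basis, where the amplitudes are fitted and the parameters are refined locally.

This leaves three limitations. Wavelets are selected with a different inner product from the one in the likelihood. The grid coverage is established only for a single noise-free wavelet, so nothing bounds the distance from the global optimum. Finally, the costs of subtraction and refinement grow with $N$.

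In this paper we remove all three:

- The exact colored overlap of any two wavelets is read from a table of the inverse noise spectrum, so white wavelets are unnecessary (Theorem 1).
- The loss from using a grid is at most a chosen fraction of the peak signal-to-noise ratio (SNR), for all data (Theorem 2).
- The reconstruction is certified against every competing sum of wavelets. After the initial transform, its cost depends on $N$ only through logarithms (Theorem 3).

We compare our method with the following:

1. **MaxWave** [3, 4], which it improves.
2. **Fast likelihoods.** *BayesWave* restricts each update to the frequency bins under one wavelet [2], and their number grows with the duration. Heterodyned likelihoods [5] require proximity to a reference waveform.
3. **Matching pursuit.** Analytic Gabor overlaps and coefficient updates go back to Mallat and Zhang [6]. Průša, Holighaus and Balazs [7] made the updates independent of signal length, for fixed lattices and an unweighted inner product. Grid design and continuous refinement are studied in [8–10].

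Several of our ingredients are classical: the Gaussian product rule [11], the Gaussian frame of redundancy two [12], off-grid evaluation by short Gaussian sums [13], and the analyticity of the Gabor transform [14]. The outer loop and its duality argument follow work on sparse measures [15–17], and its rescaling step appears in [18]. Those sparse-measure methods presuppose a global search over the wavelet parameters. Adaptive grids can certify such a search [19], but they evaluate sums over the data. Our contributions are the length-independent colored likelihood, the coverage bound for arbitrary data and spectra, and the resulting fast certified search.

Sec. II derives the method. Sec. III compares it with earlier algorithms. Sec. IV concludes, and Sec. V lists open directions.

## II. METHODS

### A. Wavelets and glitch model

Consider $N$ samples over a time $T$, with Fourier frequencies $f_k=k/T$ and known noise spectrum $S(f)$. The analysis band is an interval of bins within $0<k<N/2$. In the band we set $w_k=4/S(f_k)$, in strain units for which $\max w_k=1$. Outside it we set the data $d_k$ to zero. Define

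$$
[x,y]=\frac1T\sum_{k\in\mathbb Z}x_ky_k^*,\qquad \langle x,y\rangle=[wx,y],\qquad \log\mathrm L(h)=\mathrm{Re}\langle d,h\rangle-\tfrac12\|h\|^2, \tag{1}
$$

where $\|h\|^2=\langle h,h\rangle$. With $w=0$ outside the band, this is the standard Gaussian log likelihood up to a constant. Secs. II B and II C hold for any $0\le w\le1$.

From Sec. II D on we take $w=1/\kappa$ outside the band, where $\kappa$ is any number at least as large as the in-band dynamic range of $S$. Then $1/\kappa\le w\le1$. This floor subtracts $1/(2\kappa)$ times the model's out-of-band energy from $\log\mathrm L$. It prevents fits by enormous wavelets centered outside the band.

For $\theta=(t_0,f_0,\tau)$ the wavelets are

$$
\psi_\theta(f)=(2\pi\tau^2)^{1/4}e^{-\pi^2\tau^2(f-f_0)^2-2\pi ift_0},\qquad u_\theta=\psi_\theta/\|\psi_\theta\|. \tag{2}
$$

Here $t_0$ is periodic with period $T$, $f_0$ is any real number, and $T/N\le\tau_{\min}\le\tau\le\tau_{\max}\le T/4$. We write $R=\tau_{\max}/\tau_{\min}$ and $Q=2\pi f_0\tau$. The real wavelet of [1, 3] is the sum of two such terms, at $f_0$ and $-f_0$, so it is included exactly.

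A *model* is a finite sum $h=\sum_{i=1}^Ka_iu_{\theta_i}$ with complex $a_i$. The SNR of its $i$th wavelet is $|a_i|$, and we call $A=\sum_i|a_i|$ its *summed SNR*. For a residual $r$ we define

$$
\rho(\theta)=|\langle r,u_\theta\rangle|,\qquad M(r)=\sup_\theta\rho(\theta).
$$

The best single wavelet raises $\log\mathrm L$ by $M(r)^2/2$.

### B. Analytical inner products in colored noise

For a bounded sequence $x$, let $V_x(\theta)=[x,\psi_\theta]$ be its TF$\tau$ transform. The data enter the likelihood through $\langle d,\psi_\theta\rangle=V_{wd}(\theta)$.

For two wavelets with parameters $(t_i,f_i,\tau_i)$ and $(t_j,f_j,\tau_j)$, put

$$
\tau_{ij}^2=\tau_i^2+\tau_j^2,\qquad f_{ij}=\frac{\tau_i^2f_i+\tau_j^2f_j}{\tau_{ij}^2},\qquad E_{ij}=e^{-\pi^2\tau_i^2\tau_j^2(f_i-f_j)^2/\tau_{ij}^2}.
$$

Completing the square shows that $\psi_i\psi_j^*$ is a multiple of the conjugate of one wavelet, with parameters $(t_j-t_i,f_{ij},\tau_{ij})$. Summing against $w$ gives the exact identity

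$$
\langle\psi_i,\psi_j\rangle=(2\pi)^{1/4}\Big(\frac{\tau_i\tau_j}{\tau_{ij}}\Big)^{1/2}E_{ij}\;V_w(t_j-t_i,f_{ij},\tau_{ij}). \tag{3}
$$

Every colored overlap is therefore one value of the TF$\tau$ transform of the inverse spectrum. Integrating with a flat weight instead gives the white overlap used in [3, 6],

$$
\Omega(\theta_i,\theta_j)=\int\psi_i\psi_j^*\,df=\frac{\sqrt{2\tau_i\tau_j}}{\tau_{ij}}\,E_{ij}\,e^{-(t_i-t_j)^2/\tau_{ij}^2-2\pi if_{ij}(t_i-t_j)}. \tag{4}
$$

### C. Tabulated wavelet transforms

We now reduce $V_x(\theta)$, at any continuous $\theta$, to a short sum of white overlaps. Fix an integer $P\ge1$, and set

$$
\beta=P/T,\qquad \tau_0=1/(\sqrt{2\pi}\,\beta),\qquad \theta_{mn}=(n/2\beta,\;m\beta,\;\tau_0).
$$

**Lemma 1.** *Every bounded sequence $x$ has a table $c_{mn}$, with period $2P$ in $n$, such that for all $\theta$*

$$
V_x(\theta)=\sum_{m,n\in\mathbb Z}c_{mn}\,\Omega(\theta_{mn},\theta), \tag{5}
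$$

$$
|c_{mn}|\le[x,x]^{1/2},\qquad \sum_{n=0}^{2P-1}|c_{mn}|^2\le1.5\,\beta\sup_k|x_k|^2. \tag{6}
$$

*Suppose $\tau_0/2\le\tau\le2\tau_0$ and $L\ge8$. Then there is a rectangle of at most $6.4L+5.4\sqrt L+1$ index pairs, the stencil of $\theta$, such that $\sum|\Omega|\le11$ inside it and $\sum|\Omega|\le14.2\,e^{-L}$ outside it.*

*Proof.* The wavelet at $\theta_{mn}$ has samples

$$
g_{mn}(k)=\beta^{-1/2}G_m(k)e^{-\pi ikn/P},\qquad G_m(k)=e^{-\pi(k/P-m)^2/2}.
$$

Let $\mathcal Fx=\sum_{m\in\mathbb Z}\sum_{n=0}^{2P-1}[x,g_{mn}]g_{mn}$. The sum over $n$ couples only bins that differ by a multiple of $2P$. Also $G_m(k)G_m(k+2Pj)=e^{-\pi j^2}e^{-\pi(k/P-m+j)^2}$. Hence

$$
(\mathcal Fx)_k=2\,\vartheta(k/P)\sum_je^{-\pi j^2}x_{k+2Pj},\qquad \vartheta(\xi)=\sum_me^{-\pi(\xi-m)^2}. \tag{7}
$$

Let $b=\sum_{j\ne0}e^{-\pi j^2}<0.0865$. Poisson summation gives $|\vartheta-1|\le b$, and the convolution in (7) is within $b$ of the identity. So $\mathcal F$ is invertible on both $\ell^2$ and $\ell^\infty$, with $\|\mathcal F^{-1}\|\le1/[2(1-b)^2]<0.6$.

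Put $y=\mathcal F^{-1}x$ and $c_{mn}=[y,g_{mn}]$. Then $x=\sum_m\sum_{n=0}^{2P-1}c_{mn}g_{mn}$. Poisson summation also gives $[g_{mn},\psi_\theta]=\sum_j\Omega(\theta_{m,n+2Pj},\theta)$. All the sums converge absolutely, and (5) follows.

The first bound in (6) follows from Cauchy-Schwarz and $[g_{mn},g_{mn}]\le1+b$. For the second, write

$$
c_{mn}=\frac1{T\sqrt\beta}\sum_{k=0}^{2P-1}z_ke^{\pi ikn/P},\qquad z_k=\sum_jy_{k+2Pj}\,G_m(k+2Pj). \tag{8}
$$

Since $\sum_jG_m(k+2Pj)\le1.004$, Parseval's identity gives $\sum_n|c_{mn}|^2\le4\beta(0.6\times1.004)^2\sup|x_k|^2$, which proves (6).

By (4), $|\Omega(\theta_{mn},\theta)|\le e^{-\alpha(n-n_0)^2-\alpha'(m-m_0)^2}$, where $n_0=2\beta t_0$, $m_0=f_0/\beta$, and

$$
\alpha=\frac{\pi}{2(1+\tau^2/\tau_0^2)},\qquad \alpha'=\frac\pi2-\alpha .
$$

Both coefficients lie in $[\pi/10,2\pi/5]$. Define the stencil by $\alpha(n-n_0)^2\le L$ and $\alpha'(m-m_0)^2\le L$. Its size is at most $(2\sqrt{L/\alpha}+1)(2\sqrt{L/\alpha'}+1)$. The full sums over $n$ and over $m$ are at most $1+\sqrt{\pi/\alpha}$ and $1+\sqrt{\pi/\alpha'}$.

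These expressions, and the sum and product of the last two, are largest at the ends of the range of $\alpha$. There the size is as stated, the product is below $11$, and the sum is below $6.75$. The tail of either one-dimensional sum is at most

$$
\frac{2e^{-L}}{1-e^{-2\sqrt{\pi L/10}}}\le2.09\,e^{-L}.
$$

The sum outside the stencil is therefore at most $2.09\times6.75\,e^{-L}$. ∎

**Theorem 1.** *Let $0\le w\le1$ and $L\ge8$. Tabulate $wd$ and $w$ for at most $\lceil\log_4(3R)\rceil$ values of $P$. Each table needs $N+O(LP)$ stored entries and $O((N+LP)(L+\log N))$ operations, with $P\le N$. For all $\theta$ and $\theta'$, the quantities $\langle d,\psi_\theta\rangle$ and $\langle\psi_\theta,\psi_{\theta'}\rangle$ are then sums of at most $6.4L+5.4\sqrt L+1$ closed-form terms, with errors at most $15e^{-L}\|d\|$ and $18e^{-L}$ respectively.*

*Proof.* Take the values of $P$ to be powers of two in ratios of four, so that the intervals $[\tau_0/2,2\tau_0]$ cover $[\tau_{\min},\sqrt2\,\tau_{\max}]$.

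For the data, $[wd,wd]\le\|d\|^2$, so truncating (5) costs at most $14.2e^{-L}\|d\|$. For the overlaps, $\tau_i\tau_j/\tau_{ij}\le\tau_{ij}/2\le\tau_0$, so the prefactor in (3) is at most $\beta^{-1/2}$. By (6) the truncation costs at most $14.2\sqrt{1.5}\,e^{-L}$.

It remains to compute the tables. Because $\sum_{j\ne0}e^{-\pi j^2+2|j|}<0.64$, the Neumann series shows that the inverse of the convolution in (7) has coefficients bounded by $3e^{-2|j|}$. Keeping $O(L)$ terms there and in $z_k$ gives every entry to within $e^{-L}/20$, in units of $\|d\|$ or $\sqrt\beta$. This adds at most $0.55e^{-L}$ to the errors above. Each row (8) is then one fast Fourier transform of length $2P$.

Beyond $O(L)$ rows from the band, and to the same accuracy, the data table vanishes and the spectrum table equals that of a constant sequence. The latter satisfies $c_{mn}=(-1)^{mn}c_{0n}$, so one extra row stores it. ∎

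We call one such sum a *lookup*. The likelihood of $K$ wavelets takes $K+K(K+1)/2$ lookups, and changing one wavelet takes $K+1$.

Eq. (5) can be differentiated term by term. Derivatives with respect to $t_0/\tau$, $\tau f_0$ and $\ln\tau$ multiply the Gaussian terms by polynomials in the index offsets and $Q$. They therefore multiply the truncation error by a polynomial in $L$ and $Q$. The gradient and Fisher matrix, which give the refinements and error envelopes of [3], also cost $O(K^2L)$.

### D. Grid coverage for arbitrary data

The power spectrum $w_k|u_\theta(f_k)|^2/T$ of a whitened wavelet is a probability distribution on frequency. Denote its expectation by $\mathrm E$, its mean by $\bar f$, and its variance by $v(f_0,\tau)$. Choose a bandwidth $s>0$ such that

$$
v(f',\tau)\le s^2\quad\text{whenever}\quad|f'-f_0|\le1/(\pi^2\tau^2s), \tag{9}
$$

and set $z=(f-\bar f)/s$. Expand a real polynomial of degree at most four in probabilists' Hermite polynomials, $q=\sum_mq_m\mathrm{He}_m(z)$, and define

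$$
\|q\|_H=\sum_m\gamma_m|q_m|,\qquad \gamma_0=1,\quad\gamma_m=m!\,(e/m)^{m/2}.
$$

Numerically, $\gamma_1,\dots,\gamma_4\approx1.649,\ 2.718,\ 5.175,\ 11.084$.

**Lemma 2.** *For every residual $r$, $\;|\langle r,q\,u_\theta\rangle|\le\|q\|_H\,M(r)$.*

*Proof.* The function $B(\zeta)=\langle r,e^{\zeta^*(f-\bar f)}u_\theta\rangle$ is entire. For $\zeta=y+iy'$, its second argument is a multiple of the wavelet with parameters $(t_0+y'/2\pi,\;f_0+y/(2\pi^2\tau^2),\;\tau)$. Thus

$$
|B(\zeta)|\le M(r)\,\big(\mathrm E\,e^{2y(f-\bar f)}\big)^{1/2}.
$$

The logarithm of this expectation vanishes at $y=0$ together with its first derivative. Its second derivative is $4v$ at the shifted frequency, which by (9) is at most $4s^2$ for $|y|\le2/s$. So $|B|\le M(r)e^{s^2y^2}$, and

$$
\big|B(\zeta)e^{-s^2\zeta^2/2}\big|\le M(r)\,e^{s^2|\zeta|^2/2}\qquad(|\zeta|\le2/s).
$$

By the Hermite generating function, $B(\zeta)e^{-s^2\zeta^2/2}=\sum_m\langle r,\mathrm{He}_m(z)u_\theta\rangle(s\zeta)^m/m!$. Cauchy's estimate on the circle $|\zeta|=\sqrt m/s$ gives $|\langle r,\mathrm{He}_m(z)u_\theta\rangle|\le\gamma_mM(r)$ for $1\le m\le4$. The case $m=0$ is the definition of $M(r)$. ∎

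The second derivatives of $u_\theta$ have exactly this form. Let $\sigma=\ln\tau$, $\nu=2\pi\tau(f-f_0)$, and $Y=(\nu^2-\mathrm E\nu^2)/2$. For the time derivative we first multiply $u_\theta$ by the phase $e^{2\pi i\bar ft_0}$, which leaves $\rho$ unchanged. Differentiating $\ln u_\theta$ twice gives $\partial_x^2u_\theta=q_xu_\theta$, where

$$
q_t=-4\pi^2(f-\bar f)^2,\qquad q_f=4\pi^4\tau^4\big[(f-\bar f)^2-2v\big],\qquad q_\sigma=Y^2-2Y-2\,\mathrm EY^2. \tag{10}
$$

A *grid* consists of $\tau$ layers including $\tau_{\min}$ and $\tau_{\max}$, frequency rows in each layer, and times in each row. For a step of length $\Delta_x$ in direction $x\in\{t,f,\sigma\}$, let $C_x$ bound $\|q_x\|_H$ along that step. For $\sigma$ steps the bound is taken over all $f_0$.

**Theorem 2.** *Suppose every step satisfies $C_x\Delta_x^2/8\le\delta_x$, and put $\delta=\delta_t+\delta_f+\delta_\sigma$. Then for every residual $r$, some pixel $p$ adjacent to any given $\theta$ has $\rho(p)\ge\rho(\theta)-\delta M(r)$. In particular,*

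$$
\sup_{\rm pixels}\rho\ge(1-\delta)M(r). \tag{11}
$$

*For every spectrum with $1/\kappa\le w\le1$, and with $\ell=4\ln(5\kappa)$, one may take*

$$
C_t=(1+e)\,\ell/\tau^2,\qquad C_f=(1+e)\,\pi^2\ell\,\tau^2,\qquad C_\sigma=26\,\ell^2. \tag{12}
$$

*Proof.* On an interval of length $\Delta$, a complex function $F$ differs from its linear interpolant by at most $\Delta^2\sup|F''|/8$. So at one endpoint $|F|$ is at least its interior value minus this amount. Apply this to $F=\langle r,u_\theta\rangle$, for which Lemma 2 gives $|F''|\le C_xM(r)$. Move first to a layer, then to a row of that layer, then to a time in that row. This proves the first claim.

For (12), note that $\tau\le T/4$. Poisson summation then shows that the sums of $e^{-\nu^2/2}$ and $e^{-\nu^2/4}$ over bins agree with their integrals to $0.1\%$. Hence

$$
\|\psi_\theta\|^2\ge0.99/\kappa,\qquad \mathrm E\,e^{\nu^2/4}\le1.5\,\kappa. \tag{13}
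$$

The function $\ln^2(e+x)$ is concave for $x\ge0$. Jensen's inequality gives $\mathrm E\nu^4\le16\ln^2(e+1.5\kappa)\le\ell^2$, and so $\mathrm E\nu^2\le\ell$. Thus $s=\sqrt\ell/(2\pi\tau)$ satisfies (9). With $v'=v/s^2\in[0,1]$,

$$
q_t=-(\ell/\tau^2)(\mathrm{He}_2+1),\qquad q_f=\pi^2\ell\tau^2(\mathrm{He}_2+1-2v'),
$$

which gives $C_t$ and $C_f$.

Also $Y=\frac\ell2(z^2+2z_0z-v')$, where $z_0=\mathrm E\nu/\sqrt\ell$ and $|z_0|\le1$. The norms $\|z^m\|_H$ for $m=1,\dots,4$ are below $1.65$, $3.72$, $10.13$ and $30.4$. Expanding gives $\|Y\|_H\le4.1\ell$ and $\|Y^2\|_H\le23.4\ell^2$. Since $\mathrm EY^2\le\ell^2/4$ and $\ell>6.4$, we get $\|q_\sigma\|_H\le26\ell^2$. ∎

The constants (12) cover the worst spectrum. For white noise, up to Poisson corrections exponentially small in $(T/\tau)^2$, we may take $s=1/(2\pi\tau)$. Then $q_\sigma=(\mathrm{He}_4-2)/4$, and

$$
C_t=3.72/\tau^2,\qquad C_f=3.72\,\pi^2\tau^2,\qquad C_\sigma=3.28. \tag{14}
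$$

Finally, let $\omega(\theta)$ be the in-band fraction of the wavelet's power. If $f_0$ lies a distance $D$ outside the band, Markov's inequality and (13) give

$$
\omega\le1.5\,\kappa\,e^{-\pi^2\tau^2D^2},\qquad |\langle d,u_\theta\rangle|\le\sqrt\omega\,\|d\|. \tag{15}
$$

### E. Searching the residual

Spectral lines make wavelet overlaps decay slowly in time, so a subtraction can affect distant pixels. Eq. (6) limits how many pixels it can affect appreciably.

We use the uniform grid given by (12) with $\delta_x=\delta/3$. The symbol $\tilde O$ hides powers of logarithms of the problem parameters and tolerances. From here on we treat lookups as exact. By Theorem 1 and (13), taking $L$ logarithmic in $\kappa$, $\|d\|$, $A$ and $1/\varepsilon$ makes each computed SNR and likelihood accurate to any chosen $\varepsilon$.

**Lemma 3.** *Fix a tolerance $\chi>0$, and allow $\tilde O(N\delta^{-3/2})$ operations of precomputation. For any model $h$ with $K$ wavelets and summed SNR $A$, we can then find a pixel whose SNR in $r=d-h$ is within $2\chi$ of the grid supremum. The cost is*

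$$
\tilde O\big(1+K^2R\,\kappa^2\delta^{-3/2}(1+A/\chi)^2\big). \tag{16}
$$

*Proof.* By (15), only $\tilde O(N\delta^{-3/2})$ pixels can have $|\langle d,u_p\rangle|>\chi$. Evaluate these and sort them into a list. Also sort each row of the spectrum tables by magnitude.

Put $\eta=\min(1,\chi/A)$. For each wavelet $i$ of the model, we enumerate a set containing all pixels with $|\langle u_i,u_p\rangle|>\eta$. Eqs. (3) and (13) and Lemma 1 give

$$
|\langle u_i,u_p\rangle|\le1.02\,\kappa\,E_{ip}\big(11\,c_{\max}/\sqrt\beta+18e^{-L}\big),
$$

where $c_{\max}\le\sqrt{1.5\beta}$ is the largest entry magnitude in the stencil. Take $L\ge\ln(40\kappa/\eta)$. An overlap above $\eta$ then requires both $E_{ip}>\eta/(15\kappa)$ and $c_{\max}>\eta\sqrt\beta/(23\kappa)$. We count the possibilities:

- There are $\tilde O(\delta^{-1/2})$ layers.
- In each layer, the first condition leaves $\tilde O(\delta^{-1/2}\tau_{ip}/\tau_i)$ grid rows.
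- Each grid row uses $O(\sqrt L)$ table rows. By (6), each table row has at most $1.5(23\kappa/\eta)^2$ entries meeting the second condition, and we read them off in sorted order.
- Each such entry lies in the stencils of $\tilde O(\delta^{-1/2}\tau_{ip}/\tau_p)$ times in the grid row.

Since $\tau_{ip}^2/(\tau_i\tau_p)\le2R$, this lists $\tilde O(R\,\delta^{-3/2}\kappa^2/\eta^2)$ pixels per wavelet. Let $\mathcal N$ be the union of these sets. Evaluate the residual SNR on $\mathcal N$, and at the first pixel of the sorted list that is not in $\mathcal N$. Each evaluation takes $O(K+1)$ lookups, which gives (16). Return the best pixel evaluated.

Outside $\mathcal N$ the SNRs of $r$ and $d$ differ by at most $\eta A\le\chi$. So a listed pixel outside $\mathcal N$ beats the one we evaluated by at most $2\chi$. An unlisted pixel outside $\mathcal N$ has residual SNR at most $2\chi$. ∎

### F. Certified maximum likelihood solution

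With an unlimited number of wavelets, the likelihood needs a threshold or a penalty. Choose a threshold $\rho_*>0$, a tolerance $0<\delta\le1/5$, and a penalty $0\le\lambda\le(1-3\delta)\rho_*$. Define

$$
J=\log\mathrm L(h)-\lambda A .
$$

The choice $\lambda=0$ gives the plain likelihood. Starting from any model, repeat the following steps.

1. Optionally refit the amplitudes or refine the parameters, keeping a change only if $J$ does not fall.
2. Multiply all amplitudes by the common factor $c\ge0$ that maximizes $J$.
3. Find a pixel $p$ using Lemma 3 with $\chi=\delta\rho_*/2$.
4. If $\rho(p)\le(1-2\delta)\rho_*$, stop. Otherwise add $u_p$ with amplitude $(1-\lambda/\rho(p))\langle r,u_p\rangle$.

**Theorem 3.** *For all data and every spectrum with $1/\kappa\le w\le1$, the algorithm terminates, and the following hold.*

*(a) Each added wavelet has at least $1-2\delta$ times the largest residual SNR over the continuous parameter space. The final residual has $M(r)\le\rho_*$.*

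*(b) Let $h$ be the output, with summed SNR $A$. Every model $h'$, with any number of wavelets and summed SNR $A'$, satisfies*

$$
\log\mathrm L(h')-\rho_*A'+\tfrac12\|h'-h\|^2\le\log\mathrm L(h)-\lambda A. \tag{17}
$$

*(c) Let $d=h_\star+n$, where $h_\star$ is any in-band transient and $M(n)\le(1-4\delta)\rho_*$. Take $\lambda=(1-3\delta)\rho_*$ and start from the empty model. At every search,*

$$
K\le\frac{\|h_\star\|^2}{(\delta\rho_*)^2},\qquad A\le\frac{\|h_\star\|^2}{2\delta\rho_*}. \tag{18}
$$

*Apart from the optional step 1, the total cost is $\tilde O(N\delta^{-3/2})$ plus a polynomial in $\|h_\star\|/\rho_*$, $1/\delta$, $\kappa$ and $R$, multiplied by logarithmic factors.*

*Proof.* Step 4 raises $J$ by $(\rho(p)-\lambda)^2/2\ge(\delta\rho_*)^2/2$, and no step lowers it. Since $J\le\|d\|^2/2$, the algorithm terminates.

(a) Theorem 2 and Lemma 3 give $\rho(p)\ge(1-\delta)M(r)-\delta\rho_*$. If the algorithm stops, this yields $M(r)\le\rho_*$. If it continues and $M(r)\ge\rho_*$, it yields $\rho(p)\ge(1-2\delta)M(r)$. If it continues and $M(r)<\rho_*$, the same bound follows from $\rho(p)>(1-2\delta)\rho_*$.

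(b) After step 2 we have $\mathrm{Re}\langle r,h\rangle=\lambda A$. This is the stationarity condition in $c$, and it is trivial when $c=0$. Expanding the quadratic likelihood gives

$$
\log\mathrm L(h')=\log\mathrm L(h)+\mathrm{Re}\langle r,h'-h\rangle-\tfrac12\|h'-h\|^2 .
$$

By (a), $\mathrm{Re}\langle r,h'\rangle\le\rho_*A'$, and (17) follows.

(c) For any model,

$$
J=\mathrm{Re}\langle h_\star,h\rangle-\tfrac12\|h\|^2+\mathrm{Re}\langle n,h\rangle-\lambda A\le\tfrac12\|h_\star\|^2-\delta\rho_*A .
$$

The run starts at $J=0$, so $J\ge0$ throughout, which bounds $A$. The minimum gain per addition bounds $K$. Inserting (18) into (16) and summing over the searches gives the cost. ∎

For $\lambda=(1-3\delta)\rho_*$, Eq. (17) makes the output a global optimum in two senses. First, no model exceeds its $J$ by more than $3\delta\rho_*A'$. Second, **no sum of wavelets with summed SNR at most $(1-3\delta)A$ has a higher likelihood**. A final unpenalized refit can be used to undo the amplitude shrinkage. It only raises $\log\mathrm L$, so the second statement still holds with the value of $A$ before the refit.

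### G. False detection rate

Let $n$ be Gaussian noise with spectrum $S$. Then $\langle n,u_p\rangle$ is a circular complex Gaussian with mean square $2\omega(p)\le2$. Theorem 2 and a union bound give, for any grid with loss $\delta$,

$$
\Pr[M(n)>\rho]\le\sum_p\exp\Big[-\frac{(1-\delta)^2\rho^2}{2\,\omega(p)}\Big]. \tag{19}
$$

This grid is used only in the analysis, so for $\rho\ge2$ we may set $\delta=\rho^{-2}$. There are $O(N\ell^{5/2}\rho^3\ln(eR))$ pixels with $D\le\sqrt\ell/(\pi\tau)$. Beyond that distance, (15) gives $1/\omega\ge1+\frac34\pi^2\tau^2D^2$, so the remaining rows change the bound by at most a constant factor. Hence, for an absolute constant $C$,

$$
\Pr[M(n)>\rho]\le C\,N\,\ell^{5/2}\ln(eR)\,\rho^3e^{-\rho^2/2}. \tag{20}
$$

The noise condition in Theorem 3(c) therefore holds with high probability for $\rho_*$ of order $\sqrt{\ln N}$. When it holds and $h_\star=0$, the algorithm returns no wavelet.

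## III. RESULTS

### A. Comparison with MaxWave

#### 1. Reconstruction features

Selecting with flat-weight overlaps on whitened data, as in Eq. (9) of [3], biases the initial solution when the spectrum is sloped. To see this, treat frequency as continuous and neglect the band edges. Let the data be one noise-free wavelet with parameters $(t_0,f_0,\tau)$, and let $\sqrt{w}\propto e^{\mu f/f_0}$. Here $-\mu$ is the logarithmic slope of the amplitude spectrum at $f_0$.

Whitening turns the wavelet into a Gaussian centered at $f_0+2\mu f_0/Q^2$. Flat-weight selection finds that frequency with overlap one and leaves no residual. A wavelet rebuilt there in the original basis is shifted a second time when it is whitened. By (4), its match with the data is

$$
e^{-\mu^2/(2Q^2)}. \tag{21}
$$

This equals $0.61$ when $\mu=Q$, however fine the grid. Local refinement may repair the loss, but carries no guarantee of doing so. In contrast, Theorem 3(a) guarantees that our first wavelet has match at least $1-2\delta$ with any noise-free wavelet above threshold, for every admissible spectrum.

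The algorithm can also start from the MaxWave solution with $\lambda=0$. Its likelihood (1) is then never lower than MaxWave's, and its residual is certified.

Theorem 2 applies to MaxWave's own grid as well. For $\Delta_t=\tau/8$, $\Delta_f=1/(8\tau)$ and $\Delta_\sigma=\ln2$, the white-noise constants (14) give losses of $0.007$, $0.072$ and $0.197$. That grid thus captures at least $72\%$ of the peak SNR of any data in white noise. The coverages computed in [3] also show that the loss is quadratic in each step even for a single wavelet, so the scaling $\delta^{-3/2}$ is necessary for such grids.

#### 2. Operations cost

| Stage | MaxWave [3] | This work |
|---|---|---|
| Initial transform | $O(N\log N)$ per layer | $\tilde O(N\delta^{-3/2})$ in total |
| One subtraction and reselection | up to $2N_b\log N_b$, with $N_b\approx0.5N$ bright pixels | Eq. (16), polylogarithmic in $N$ |
| Original-basis likelihood and Fisher matrix | frequency sums, growing with $N$ | $O(K^2L)$ |
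| Inner product used for selection | white | exact, colored |
| Global guarantee | none | Theorem 3 |

As an example, take $T=4$ s, $N=8192$, and $1/256\le\tau\le1/8$ s. The values $P=256$, $64$ and $16$ suffice. The six tables have about $6N$ in-band entries and determine the likelihood at all continuous parameters. A six-layer MaxWave map has $192N$ pixels. Our search grid is additional to the tables, and for small $\delta$ it is larger than that map.

### B. Comparison with *BayesWave*

Mathur and Cornish suggested accelerating *BayesWave* by moving it to white wavelets, which would alter the model [3]. Theorem 1 gives a length-independent likelihood with the model unchanged. The tables are rebuilt only when the noise spectrum changes.

With $L=20$, a lookup has at most $153$ terms, and the overlap error is below $4\times10^{-8}$ in units of the peak weight. A direct sum for $\langle d,\psi_\theta\rangle$, truncated at the same level, has $2\sqrt L\,T/(\pi\tau)$ terms. For $\tau=1/256$ s this is about $2900$ terms at $T=4$ s and $93\,000$ at $T=128$ s. The lookup is the shorter sum once $T/\tau$ exceeds about $55$. A one-wavelet update costs $O(KL)$, compared with $O(T/\tau)$ in [2].

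The same tables serve a detector network. A time delay shifts $t_0$ in the data terms and cancels in the overlaps, and a complex antenna factor rescales the amplitudes. So the coherent likelihood for elliptically polarized models, such as that of [4], costs $O(K^2L)$ per detector at any sky position.

### C. Comparison with matching pursuit

The precomputed kernels of [7] rely on the overlaps being invariant under frequency shifts, and colored noise breaks this invariance. Eq. (3) and Lemma 3 recover an update whose cost is independent of $N$ up to logarithms, and they allow the subtracted wavelets to lie off the grid.

The general discretization bound of [8] limits the loss in $\rho^2$ by a multiple of $\|r\|^2$ times the squared grid spacing. In noise, $\|r\|^2$ is of order $N$, while $M(r)^2$ is of order $\ln N$. That bound therefore needs about $N^{5/2}$ pixels, up to logarithms, to certify a fixed fraction of the peak. Theorem 2 bounds the loss by $M(r)$ itself and needs $\tilde O(N)$ pixels.

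## IV. CONCLUSION

Fast wavelet reconstruction requires neither white wavelets nor an uncertified grid. Colored overlaps are values of one transform of the inverse spectrum, and a twofold redundant table evaluates that transform anywhere in $O(\log(1/\varepsilon))$ operations. Analyticity controls the grid loss for arbitrary data. Together these give a global optimum of the penalized likelihood, to a chosen tolerance, for one near-linear pass over the data plus work governed by the loudness of the transient.

The results have three limits. The worst-case bound (16) is large for realistic $\kappa$ and small $\delta$, so it establishes the scaling with $N$ and not a wall-clock gain on four-second segments. The global optimum is that of the summed-SNR problem, and we do not solve the problem with a fixed number $K>1$ of wavelets. Finally, a threshold above the noise maximum omits faint wavelets that MaxWave's clustering can keep. Starting from the MaxWave solution with $\lambda=0$ retains them, but forfeits the a priori bounds (18).

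## V. FUTURE DIRECTIONS AND SCOPE

The most direct application is to put Theorem 1 into the *BayesWave* sampler and the MaxWave refinement step, and to measure the gain on detector data. The search cost should also be measured. It is set by the number of large entries in the spectrum tables, which may be far below the worst case for real spectra. Because Theorem 2 identifies a pixel adjacent to the optimum, it also supports coarse-to-fine searches that refine only the bright regions. Extending the tables to chirping wavelets and to slowly varying noise spectra remains open.
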